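\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\umdim}{\overline{\mathrm{mdim}}}
\newcommand{\lmdim}{\underline{\mathrm{mdim}}}

\begin{document}

\title[A Short Proof of the Localization Formula]{Metric Mean Dimension of Amenable Group Actions: A Short Proof of the Localization Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Zhang and Zhang proved that the metric mean dimension of an amenable group action can be computed from the topological, packing or Bowen entropy of its $\varepsilon$-stable sets. We give a short, self-contained proof of their theorem (Theorem \ref{main}). In place of constructing and counting quasi-tilings, we choose one extremal subset of the group and apply the maximal inequality for tempered sequences, which we also prove. The argument works for every tempered F\o lner sequence, so the growth condition in the original statement is unnecessary. An example shows that temperedness cannot be omitted (Proposition \ref{example}).
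\end{abstract}

\maketitle

\section{Introduction}

Metric mean dimension, defined by Lindenstrauss and Weiss \cite{LW}, measures how fast the entropy seen at scale $\delta$ grows as $\delta\to0$. Building on an argument of Bowen \cite{Bo}, Tsukamoto \cite{Ts} showed that for $\mathbb Z^k$- and $\mathbb R^k$-actions this growth is already visible on the $\varepsilon$-stable sets, for any fixed $\varepsilon>0$. Yang, Chen and Zhou \cite{YCZ} studied the packing and Bowen versions for a single transformation. He, Zhang and Zhang \cite{HZZ} then proved all three versions for countable amenable groups.

The proof in \cite{HZZ} builds many generations of covers of the stable sets. It then uses the covering lemma of Lindenstrauss \cite[Corollary 2.7]{Li} to fill nearly all of a large F\o lner set with almost disjoint tiles, and a second combinatorial lemma to count the resulting configurations. The Ornstein--Weiss lemma is also needed. The covering lemma had been used in a similar way by Dou and Zhang \cite{DZ}, who showed that the Bowen entropy of the whole space along any tempered F\o lner sequence is the topological entropy. Zheng and Chen \cite{ZC} had obtained this by ergodic theory under a growth condition. The subsequent work of He and Zhang \cite{HZ} on stable sets and fibres also rests on the covering lemma. It describes an alternative approach to fibres, due to Dou, Wang and Zhou, through a relative Shannon--McMillan--Breiman theorem.

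\smallskip

The proof given here uses none of these tools, and no invariant measures.

\smallskip

The idea is to improve a trivial bound repeatedly. Let $N(E,Z)$ be the covering number of a small set $Z$ observed along a finite set $E\subset G$, and suppose we know a bound $\log N(E,Z)\le a|KE|$ with $K$ fixed. Let $s<a$ exceed the Bowen entropy of the stable sets. Inside a given finite set $F$, choose $E$ to maximize
\[
\log N(E,Z)-s|KE|.
\]
At every site some translate of a F\o lner set can be deleted from $E$ at little cost in $\log N$. By maximality, a definite part of that translate must already be missing from $KE$. The maximal inequality turns this into a definite proportion of missing sites overall. Missing sites cost $s$ instead of $a$, so $a-s$ shrinks by a fixed factor.

Several ingredients are borrowed. The compactness step goes back to Bowen \cite{Bo} and is also used in \cite{HZZ}. The maximal inequality is due to Lindenstrauss \cite{Li}, and our proof of it is a form of the usual greedy selection; see also \cite{We}. The comparison of entropies in Lemma \ref{compare} adapts \cite{DZZ} and \cite[Proposition 3.6]{HZZ}. The extremal choice was suggested by the way spread families are extracted in work on the sunflower lemma \cite{ALWZ}, and bounds in terms of $|KE|$ by Shearer's inequality \cite{DFR}. No result from these papers is assumed in our proofs.

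Section \ref{state} states the results. Section \ref{preli} contains the definitions and two elementary lemmas. The theorems are proved in Section \ref{proofs}, whose main step is Proposition \ref{key}. Section \ref{construction} gives the example, which is independent of the proofs. We do not revisit the non-uniformity examples of \cite[\S5]{HZZ}.

\section{Statements of main results}\label{state}

Throughout, $G$ is a countably infinite discrete amenable group with identity $e$, acting by homeomorphisms on a nonempty compact metric space $(X,d)$. We fix a \emph{F\o lner sequence} $\{F_n\}_{n\ge1}$, that is, nonempty finite subsets of $G$ with $|F_n\setminus gF_n|/|F_n|\to0$ for each $g\in G$. Since $G$ is infinite, $|F_n|\to\infty$. The sequence is \emph{tempered} with constant $C$ if
\begin{equation}\label{tempered}
\Big|\bigcup_{k<n}F_k^{-1}F_n\Big|\le C|F_n|\qquad\text{for all }n.
\end{equation}
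The \emph{$\varepsilon$-stable set} of $x\in X$ is the compact set
\[
\Gamma_\varepsilon(x)=\{y\in X: d(gx,gy)\le\varepsilon\text{ for all }g\in G\}.
\]
The topological, packing and Bowen entropies at scale $\delta$ are written $\htop$, $\htop^P$ and $\htop^B$. They and the associated dimensions are recalled in Section \ref{preli}. We leave $\{F_n\}$ and $d$ out of the notation.

The main result is the localization formula.

\begin{theorem}\label{main}
Let $\{F_n\}$ be a tempered F\o lner sequence. For every $\varepsilon>0$,
\begin{align*}
\umdim_M(X)&=\limsup_{\delta\to0}\sup_{x\in X}\frac{\htop(\Gamma_\varepsilon(x),\delta)}{\log\frac1\delta}\\
&=\limsup_{\delta\to0}\sup_{x\in X}\frac{\htop^P(\Gamma_\varepsilon(x),\delta)}{\log\frac1\delta}\\
&=\limsup_{\delta\to0}\sup_{x\in X}\frac{\htop^B(\Gamma_\varepsilon(x),\delta)}{\log\frac1\delta}.
\end{align*}
The same holds with $\lmdim_M$ and $\liminf$. In both statements, each $\Gamma_\varepsilon(x)$ may be replaced by any subset of $X$ containing it.
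\end{theorem}

This is \cite[Theorem 2.3]{HZZ}, together with the variants noted there, but without the hypothesis
\begin{equation}\label{growth}
|F_n|/\log n\to\infty.
\end{equation}
As a consequence we recover \cite[Theorem 2.1]{HZZ}, again without \eqref{growth}.

\begin{theorem}\label{global}
Let $\{F_n\}$ be a tempered F\o lner sequence. Then
\[
\umdim_M(X)=\umdim^P_M(X)=\umdim^B_M(X),
\]
and each of these is the maximum over $x\in X$ of the corresponding local dimension at $x$.
\end{theorem}

Finally, the formula for Bowen entropy fails for general F\o lner sequences.

\begin{prop}\label{example}
There are a $\mathbb Z$-action on a compact metric space $X$ and a F\o lner sequence satisfying \eqref{growth} such that $\lmdim_M(X)\ge\frac12$, while $\htop^B(X,\delta)=0$ for every $\delta>0$.
\end{prop}

\section{Preliminaries}\label{preli}

\subsection{The maximal inequality}

We need it only for indicator functions of finite subsets of $G$.

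\begin{lemma}\label{maximal}
Assume \eqref{tempered}, let $\theta>0$, and put $M=2(C+1)/\theta$. For every finite $D\subset G$ and every $m\ge0$, the set
\[
A_m(D)=\{g\in G: |F_ng\cap D|\ge\theta|F_n|\text{ for some }1\le n\le m\}
\]
has at most $M|D|$ elements.
\end{lemma}

\begin{proof}
We use induction on $m$, starting from $A_0(D)=\emptyset$. Choose translates $F_mg_1,\dots,F_mg_p$ one after another for as long as possible, each containing at least $\frac\theta2|F_m|$ points of $D$ not covered by the earlier ones. Let $D'$ be the part of $D$ they cover, so that $p|F_m|\le\frac2\theta|D'|$.

Take $g\in A_m(D)\setminus A_{m-1}(D\setminus D')$ and $n\le m$ with $|F_ng\cap D|\ge\theta|F_n|$.
\begin{itemize}
\item If $n<m$, then $F_ng$ meets $D'$, so $g\in\bigcup_{j\le p}\bigcup_{k<m}F_k^{-1}F_mg_j$. By \eqref{tempered} there are at most $Cp|F_m|\le\frac{2C}\theta|D'|$ such $g$.
\item If $n=m$, then $|F_mg\cap D'|\ge\frac\theta2|F_m|$, because the selection has stopped. Since $\sum_{g\in G}|F_mg\cap D'|=|F_m||D'|$, there are at most $\frac2\theta|D'|$ such $g$.
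\end{itemize}
Hence $|A_m(D)|\le M|D'|+|A_{m-1}(D\setminus D')|\le M|D|$.
\end{proof}

\subsection{Entropies of subsets}

For finite $E\subset G$ put $d_E(x,y)=\max_{g\in E}d(gx,gy)$, with $d_\emptyset=0$. Thus $d_{Eg}(x,y)=d_E(gx,gy)$. Write $O^E_\delta(x)$ and $B^E_\delta(x)$ for the open and closed $d_E$-balls of radius $\delta$ about $x$. A set is \emph{$(E,\delta)$-separated} if its distinct points are at $d_E$-distance greater than $\delta$.

Let $\emptyset\ne Z\subset X$, and let $s_E(Z,\delta)$ be the largest size of an $(E,\delta)$-separated subset of $Z$. The \emph{topological entropy at scale $\delta$} is
\[
\htop(Z,\delta)=\limsup_{n\to\infty}\frac{\log s_{F_n}(Z,\delta)}{|F_n|}.
\]
For $\lambda,r>0$ put
\[
\mathcal M_{\lambda,r}(Z,\delta)=\inf\sum_i\mathrm e^{-\lambda|F_{n_i}|},\qquad
P_{\lambda,r}(Z,\delta)=\sup\sum_i\mathrm e^{-\lambda|F_{n_i}|}.
\]
The infimum is over covers of $Z$ by balls $O^{F_{n_i}}_\delta(x_i)$. The supremum is over disjoint families of balls $B^{F_{n_i}}_\delta(x_i)$ with $x_i\in Z$. In both cases the family is finite or countable, all $|F_{n_i}|\ge r$, and the value on the empty set is $0$. As $r\to\infty$, the first quantity increases to a limit $\mathcal M_\lambda(Z,\delta)$ and the second decreases to a limit $P_\lambda(Z,\delta)$. Let $\widetilde P_\lambda(Z,\delta)$ be the infimum of $\sum_jP_\lambda(Z_j,\delta)$ over countable covers $\{Z_j\}$ of $Z$. The \emph{Bowen} and \emph{packing entropies at scale $\delta$} are
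\[
\htop^B(Z,\delta)=\inf\{\lambda>0:\mathcal M_\lambda(Z,\delta)=0\},\qquad
\htop^P(Z,\delta)=\inf\{\lambda>0:\widetilde P_\lambda(Z,\delta)=0\}.
\]
Both $\mathcal M_\lambda$ and $\widetilde P_\lambda$ are nonincreasing in $\lambda$, and are monotone and countably subadditive in $Z$. All three entropies are monotone in $Z$.

\begin{lemma}\label{compare}
Assume \eqref{tempered}. For every nonempty $Z\subset X$ and every $\delta>0$,
\[
\htop^B(Z,3\delta)\le\htop^P(Z,\delta)\le\htop(Z,\delta)+C\log2.
\]
\end{lemma}

\begin{proof}
Let $Y\subset X$ and $|F_n|\ge r$. About the points of a maximal $(F_n,2\delta)$-separated subset of $Y$, the open $3\delta$-balls cover $Y$ and the closed $\delta$-balls are disjoint. So $\mathcal M_{\lambda,r}(Y,3\delta)\le P_{\lambda,r}(Y,\delta)$. Letting $r\to\infty$ and using countable subadditivity gives $\mathcal M_\lambda(Z,3\delta)\le\widetilde P_\lambda(Z,\delta)$. This proves the first inequality.

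For the second, note that at most $2^{Cj}$ distinct sets of size $j$ occur among the $F_n$. Indeed, if $F_n$ is the last one, the others are nonempty subsets of $\bigcup_{k<n}F_k$, which has at most $Cj$ elements by \eqref{tempered}. Now let $\mu>\htop(Z,\delta)$ and $\lambda>\mu+C\log2$. In a disjoint family of closed $\delta$-balls, those defined by the same set $F$ have $(F,\delta)$-separated centres. Hence, for large $r$,
\[
P_{\lambda,r}(Z,\delta)\le\sum_{j\ge r}2^{Cj}\mathrm e^{\mu j}\mathrm e^{-\lambda j}.
\]
The right side tends to $0$, so $\widetilde P_\lambda(Z,\delta)=0$.
\end{proof}

\subsection{Metric mean dimension of subsets}

Define
\[
\umdim_M(Z)=\limsup_{\delta\to0}\frac{\htop(Z,\delta)}{\log\frac1\delta},
\]
and define $\umdim^P_M(Z)$ and $\umdim^B_M(Z)$ in the same way from $\htop^P$ and $\htop^B$. The lower versions use $\liminf$. For each of the three upper dimensions, the \emph{local dimension} at $x$ is the infimum of its values on the closed neighbourhoods of $x$.

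\section{Proofs of Theorems \ref{main} and \ref{global}}\label{proofs}

Let $\{F_n\}$ be tempered. Fix $\varepsilon,\delta>0$ and put
\[
\beta=\sup_{x\in X}\htop^B(\Gamma_\varepsilon(x),\delta).
\]
Let $E\subset G$ be finite and $Z\subset X$ nonempty. Call $Z$ \emph{$E$-small} if its $d_E$-diameter is at most $\varepsilon$. Let $N(E,Z)$ be the least number of sets of $d_E$-diameter at most $2\delta$ that cover $Z$. In particular $N(\emptyset,Z)=1$.

The stable sets enter only through the following lemma. It says that at any site some translate of a F\o lner set can be deleted cheaply.

\begin{lemma}\label{delete}
Let $t>\beta$ and $r>0$. There are a finite set $S\subset G$ and an integer $m$ with the following property. If $g\in G$, $Z$ is $Sg$-small and $E\subset G$ is finite, then for some $n\le m$ with $|F_n|\ge r$,
\[
\log N(E,Z)\le\log N(E\setminus F_ng,Z)+t|F_n|.
\]
\end{lemma}

\begin{proof}
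Call a finite family of balls $O^{F_{n_i}}_\delta(x_i)$ \emph{cheap} if all $|F_{n_i}|\ge r$ and $\sum_i\mathrm e^{-t|F_{n_i}|}<1$. Each $\Gamma_\varepsilon(x)$ has a cheap cover, since it is compact and $t>\beta$.

Let $S_1\subset S_2\subset\cdots$ be finite sets with union $G$. We claim that for some $m$, every $S_m$-small set has a cheap cover with all $n_i\le m$. Otherwise choose a counterexample $Z_m$ and a point $z_m\in Z_m$ for each $m$, and pass to a subsequence along which $z_m\to x$. Let $U$ be the union of a cheap cover of $\Gamma_\varepsilon(x)$. For large $m$ there is a point $y_m\in Z_m\setminus U$. A limit point of the $y_m$ lies outside the open set $U$. It also lies in $\Gamma_\varepsilon(x)$, because $d_{S_m}(z_m,y_m)\le\varepsilon$. This contradiction proves the claim. Fix such an $m$ and put $S=S_m$.

If $Z$ is $Sg$-small, then $gZ$ is $S$-small and has a cheap cover with all $n_i\le m$. Thus $Z$ is covered by the sets $g^{-1}O^{F_{n_i}}_\delta(x_i)$, and the $i$th of them has $d_{F_{n_i}g}$-diameter at most $2\delta$. Intersecting it with the members of a cover that realizes $N(E\setminus F_{n_i}g,Z)$, we obtain
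\[
N(E,Z)\le\sum_iN(E\setminus F_{n_i}g,Z).
\]
Since $\sum_i\mathrm e^{-t|F_{n_i}|}<1$, for some $i$ the $i$th term is at least $\mathrm e^{-t|F_{n_i}|}N(E,Z)$.
\end{proof}

\begin{prop}\label{key}
For every $a>\beta$ there is a nonempty finite set $K\subset G$ such that
\begin{equation}\label{admissible}
\log N(E,Z)\le a|KE|\qquad\text{for all finite $E\subset G$ and all $KE$-small $Z$.}
\end{equation}
\end{prop}

\begin{proof}
Call $a$ \emph{admissible} if such a $K$ exists. Any number larger than an admissible one is admissible. Since $N(E,Z)\le N(\{e\},X)^{|E|}$, the number $\log N(\{e\},X)$ is admissible, with $K=\{e\}$.

Fix $s>t>\beta$, define $\theta>0$ by $t/s=1-2\theta$, and let $M=2(C+1)/\theta$. We shall prove:
\begin{equation}\label{step}
\text{if $a>s$ is admissible, then so is }\ a-\frac{a-s}{M+1}.
\end{equation}
As $M$ does not depend on $a$, iterating \eqref{step} shows that every $a>s$ is admissible. Since $s>\beta$ is arbitrary, this proves the proposition.

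Let $a>s$ and $K$ satisfy \eqref{admissible}. By the F\o lner property, choose $r$ so that
\begin{equation}\label{boundary}
\sum_{k\in K}|F_n\setminus kF_n|\le\theta|F_n|\qquad\text{whenever }|F_n|\ge r.
\end{equation}
Take $S$ and $m$ from Lemma \ref{delete}, and put
\[
L=(\{e\}\cup S\cup F_1\cup\dots\cup F_m)K.
\]
We show that $L$ witnesses \eqref{step}. Let $F\subset G$ be finite and let $Z$ be $LF$-small. Choose a subset $E\subset F$, possibly empty, that maximizes
\[
\log N(E,Z)-s|KE|,
\]
and put $D=LF\setminus KE$. Note that $KE\subset KF\subset LF$.

\smallskip

\emph{The set $D$ fills a definite proportion of $LF$.} Let $g\in KF$. Then $Sg\subset LF$, so $Z$ is $Sg$-small. Lemma \ref{delete} gives a translate $T=F_ng\subset LF$, with $n\le m$ and $|F_n|\ge r$, for which the second inequality in
\[
s\big(|KE|-|K(E\setminus T)|\big)\le\log N(E,Z)-\log N(E\setminus T,Z)\le t|T|
\]
holds. The first is the maximality of $E$. So at most $(1-2\theta)|T|$ points lie in $KE\setminus K(E\setminus T)$. Also $T\cap K(E\setminus T)\subset\bigcup_{k\in K}(T\setminus kT)$, and this set has at most $\theta|T|$ points by \eqref{boundary}. Therefore $|T\cap KE|\le(1-\theta)|T|$, that is, $|F_ng\cap D|\ge\theta|F_n|$.

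We have shown that $KF\subset A_m(D)$. By Lemma \ref{maximal}, $|KE|\le|KF|\le M|D|$, and so
\begin{equation}\label{large}
|LF|=|KE|+|D|\le(M+1)|D|.
\end{equation}

\emph{The improved bound.} The set $Z$ is $KE$-small. Using in turn the maximality of $E$, then \eqref{admissible}, then \eqref{large}, we get
\begin{align*}
\log N(F,Z)&\le\log N(E,Z)+s\big(|KF|-|KE|\big)\\
&\le a|KE|+s|D|=a|LF|-(a-s)|D|\\
&\le\Big(a-\frac{a-s}{M+1}\Big)|LF|.
\end{align*}
This proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cover $X$ by $b$ sets of diameter at most $\varepsilon$, where $b$ does not depend on $\delta$. Let $a>\beta$ and take $K$ from Proposition \ref{key}. Then $X$ is covered by at most $b^{|KF_n|}$ sets that are $KF_n$-small. Each such set $Z$ satisfies $s_{F_n}(Z,2\delta)\le N(F_n,Z)\le\mathrm e^{a|KF_n|}$. Hence
\[
\log s_{F_n}(X,2\delta)\le(a+\log b)|KF_n|.
\]
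Since $|KF_n|/|F_n|\to1$ and $a>\beta$ is arbitrary,
\begin{equation}\label{onescale}
\htop(X,2\delta)\le\sup_{x\in X}\htop^B(\Gamma_\varepsilon(x),\delta)+\log b\qquad\text{for every }\delta>0.
\end{equation}
Now let $\Gamma_\varepsilon(x)\subset Z_x\subset X$ for each $x$. By \eqref{onescale} at scale $3\delta$, monotonicity and Lemma \ref{compare},
\begin{align*}
\htop(X,6\delta)-\log b&\le\sup_x\htop^B(Z_x,3\delta)\le\sup_x\htop^P(Z_x,\delta)\\
&\le\sup_x\htop(Z_x,\delta)+C\log2\le\htop(X,\delta)+C\log2.
\end{align*}
Divide by $\log\frac1\delta$ and take the upper or lower limit as $\delta\to0$. These limits are unaffected by the additive constants and by the constant factors in the scale. Both ends therefore give the upper, respectively lower, metric mean dimension of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The three global dimensions agree by Theorem \ref{main} with $\varepsilon\ge\operatorname{diam}X$, since then $\Gamma_\varepsilon(x)=X$.

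By subadditivity of $s_E$, $\mathcal M_\lambda$ and $\widetilde P_\lambda$, each of the three entropies of a finite union is the maximum of its values on the pieces. The same is then true of each upper dimension. If every point had a closed neighbourhood of smaller dimension than $X$, finitely many of these would cover $X$, which is impossible. So at some point the local dimension equals that of $X$. By monotonicity it is nowhere larger.
\end{proof}

\section{The construction for Proposition \ref{example}}\label{construction}

Let $\mathbb Z$ act by the shift on $[0,1]^{\mathbb Z}$, with $d(x,y)=\sup_i2^{-|i|}|x_i-y_i|$. For $k\ge1$ put
\[
W_k=\{-k,\dots,-1\}+4k^3\mathbb Z.
\]
Let $X$ consist of the sequences that, for every $k$, vanish on some translate of $W_k$. Each $W_k$ has finitely many translates, so $X$ is closed, and it is shift invariant. Let $\{F_n\}$ list the intervals
\[
I_{k,j}=\{j,\dots,j+k-1\},\qquad k\ge1,\quad 0\le j<4k^3,
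\]
in order of increasing $k$. This is a F\o lner sequence, and it satisfies \eqref{growth} because $n\le4|F_n|^4$.

\begin{proof}[Proof of Proposition \ref{example}]
The space $X$ contains every sequence vanishing on $\bigcup_lW_l$. This union contains at most $k\sum_l\frac1{4l^2}<\frac k2$ points of $I_{k,0}$. Letting the other coordinates in $I_{k,0}$ range over the multiples of $2\delta$ in $[0,1]$ gives $s_{I_{k,0}}(X,\delta)\ge(2\delta)^{-k/2}$ for $\delta<\frac12$. Thus $\lmdim_M(X)\ge\frac12$.

Now fix $\delta>0$. Choose $l\geq 1$ with $2^{-l}<\delta$, and divide $[0,1]$ into $q$ intervals of length less than $\delta$. For each $k$, every point of $X$ vanishes on one of the $4k^3$ intervals $I_{k,j}$. Sort the points vanishing on $I_{k,j}$ according to which of the $q$ intervals contains each of the $l$ nearest coordinates on either side of $I_{k,j}$. This gives at most $q^{2l}$ classes, each contained in an open $d_{I_{k,j}}$-ball of radius $\delta$. So for every $\lambda>0$,
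\[
\mathcal M_{\lambda,k}(X,\delta)\le4k^3q^{2l}\mathrm e^{-\lambda k}\to0\qquad(k\to\infty),
\]
and $\htop^B(X,\delta)=0$.
\end{proof}

\begin{remark}
This system has infinite topological entropy, and hence infinite topological conditional entropy. Yet every subset has zero Bowen entropy along $\{F_n\}$. So the stable-set formula for topological conditional entropy in \cite[Theorem 1.1]{HZ} does not extend to arbitrary F\o lner sequences. This answers a question posed in \cite[\S1]{HZ}.
\end{remark}

\end{document}
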